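\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Nov}{\mathrm{Nov}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{THE NOVIKOV OPERAD HAS NO FINITE GR\"{O}BNER-SHIRSHOV BASIS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We prove that the operad of Novikov algebras over a field of characteristic $0$ has no finite Gr\"{o}bner-Shirshov basis, whatever generators and monomial order are chosen. The proof rests on a growth alternative which holds for every operad with a finite Gr\"{o}bner-Shirshov basis: the dimensions of its components are either exponentially bounded or exceed a fixed positive power of $n!$ for infinitely many $n$. As further applications, we treat the varieties generated by polynomial vector fields and by symplectic Poisson algebras. We also give a variety of Lie algebras which is defined by three identities and has no finite Gr\"{o}bner-Shirshov basis.

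\section{Introduction}

A Novikov algebra is a vector space with a bilinear product satisfying
$$
(x\circ y)\circ z-x\circ(y\circ z)=(x\circ z)\circ y-x\circ(z\circ y),
$$
$$
x\circ(y\circ z)=y\circ(x\circ z).
$$
These identities arose in the work of I.M. Gelfand and I.Ya. Dorfman \cite{GD}, 1979, and again in that of A.A. Balinskii and S.P. Novikov \cite{BN}, 1985. The model example is $k[t]$ with $a\circ b=a'b$. A. Dzhumadil'daev and C. L\"{o}fwall \cite{DL}, 2002, identified the free Novikov algebra with the span of those differential monomials in which the number of derivations is one less than the number of letters. Hence the operad $\Nov$, formed by the multilinear components of free Novikov algebras, satisfies
\begin{equation}\label{dim}
\dim\Nov(n)=\binom{2n-2}{n-1}\leq 4^n,
\end{equation}
see also \cite{Dz}.

V. Dotsenko and A. Khoroshkin \cite{DK}, 2010, developed Gr\"{o}bner-Shirshov bases for operads. The quadratic case corresponds to the PBW bases of E. Hoffbeck \cite{Ho}, 2010. A finite Gr\"{o}bner-Shirshov basis of the operad of a variety is a finite list of identities which, read as rewriting rules, bring every multilinear polynomial to a unique normal form. Such lists exist for associative, commutative, Lie and pre-Lie algebras, see \cite{BD}. Finiteness depends on the generators and on the monomial order, and there are infinitely many choices of both. So a computation in one order cannot show that no finite basis exists.

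For $\Nov$, earlier results exclude two special kinds of finite bases. Dzhumadil'daev \cite{Dz}, 2011, proved that $\Nov$ is not Koszul, which excludes quadratic bases. A. Khoroshkin and D. Piontkovski \cite{KP}, 2015, studied finite bases which are \emph{shuffle regular}, meaning that the set of leading monomials is closed under all admissible renumberings of the leaves. They proved that $\sum_n\dim\cO(n)z^n$ is rational if an operad $\cO$ has such a basis and grows at most exponentially. By (\ref{dim}), this excludes shuffle regular bases. Their theorem is the closest earlier work, and its conclusion fails without regularity (Example \ref{examples}). As far as we know, it has remained open whether $\Nov$ has any finite Gr\"{o}bner-Shirshov basis.

In this paper we answer this question (Theorem \ref{novikov}).

\medskip
\emph{Over a field of characteristic $0$, the operad $\Nov$ has no finite Gr\"{o}bner-Shirshov basis for any finite set of generators of arity at least $2$ and any monomial order. More generally, it has no linear basis of monomials defined by finitely many forbidden divisors.}
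\medskip

The main step concerns arbitrary operads. V.A. Ufnarovskij \cite{Uf}, 1982, showed that an associative algebra with a finite Gr\"{o}bner-Shirshov basis grows either polynomially or exponentially. We prove the following counterpart, with no regularity assumption (Theorem \ref{alternative}).

\medskip
\emph{If $\cO$ has a finite Gr\"{o}bner-Shirshov basis, then either $\dim\cO(n)\leq C^n$ for some $C$ and all $n$, or $\dim\cO(n)>(n!)^{\varepsilon}$ for some $\varepsilon>0$ and infinitely many $n$.}
\medskip

We attach a partially ordered set to each normal monomial and show that the first case occurs exactly when these sets have bounded width. The upper bound uses Dilworth's theorem \cite{Di} in the way V.N. Latyshev \cite{La}, 1972, used it for Regev's theorem on codimensions. The lower bound adapts the pumping lemma for tree automata to trees with ordered leaves. Bounded width forces the largest variables of a normal monomial into a bounded number of clusters. In $k[t]$, however, any number of variables can be differentiated independently by multiplying them by $1$. These two facts are incompatible.

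The same argument applies to the varieties generated by the Lie and pre-Lie algebras of polynomial vector fields and by the symplectic Poisson algebras (Theorem \ref{fields}). For the identities and free algebras of these varieties see \cite{MMU,Ra}.

Finally, we show that a finitely based variety of Lie algebras need not have a finite Gr\"{o}bner-Shirshov basis, even if it is solvable of derived length $3$ (Theorem \ref{lie}).

\section{Free shuffle operads}

Let $k$ be a field. All operads in this paper satisfy $\cO(0)=0$ and $\cO(1)=k$, and are generated by finitely many operations of arity at least $2$. We recall the necessary notions from \cite{BD,DK}.

Let $E$ be a finite set of symbols with arities between $2$ and $r$. An \emph{$E$-tree} is a finite planar rooted tree in which each internal vertex carries a symbol of $E$ whose arity is the number of its children. The word ``vertex'' includes leaves. For a vertex $v$ of $T$, denote by $T_v$ the subtree formed by $v$ and its descendants, and by $m(v)$ the leftmost leaf of $T_v$.

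A \emph{monomial} is an $E$-tree with a linear order $<$ on its leaves such that
\begin{equation}\label{shuffle}
m(v_1)<m(v_2)<\dots<m(v_s)
\end{equation}
whenever $v_1,\dots,v_s$ are the children of a vertex, read from left to right. It follows that $m(v)$ is the least leaf of $T_v$. Monomials are taken up to isomorphism. Since a planar rooted tree has no non-trivial automorphisms, different orders on one $E$-tree give different monomials. The \emph{arity} of a monomial is the number of its leaves, and the \emph{degree} is the number of its internal vertices. A \emph{left comb} is a monomial in which only leftmost children may be internal.

The monomials form a linear basis of the free shuffle operad on $E$. A \emph{system of generators} of a shuffle or symmetric operad $\cO$ is a finite set $E$ with a surjection of this free shuffle operad onto $\cO$. If $\cO$ is the operad of a variety, this has the following meaning. Name the leaves of a monomial $x_1<\dots<x_n$ and read each symbol as an operation applied to the children of its vertex. The resulting multilinear polynomials must span $\cO(n)$. For example, $x\circ y$ and $y\circ x$ form a system of generators of $\Nov$. Redundant generators are allowed.

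Let $W$ be a non-empty connected set of internal vertices of a monomial $T$. An \emph{input} of $W$ is a child of a vertex of $W$ which does not belong to $W$. The set $W$ and its inputs form an $E$-tree. If we order the inputs $u$ in the same way as the leaves $m(u)$, we obtain a monomial, called a \emph{divisor} of $T$. For a set $\Omega$ of monomials of positive degree, put
$$
\Irr(\Omega)=\{T\mid T \mbox{ is a monomial with no divisor in }\Omega\},
$$
and let $\Irr_n(\Omega)$ be the subset of monomials of arity $n$.

\begin{lemma}[Composition-Diamond lemma for operads \cite{DK}]\label{cd}
Fix a system of generators of $\cO$ and a monomial order. If $S$ is a Gr\"{o}bner-Shirshov basis of the ideal of relations and $\Omega$ is the set of leading monomials of $S$, then $\Irr(\Omega)$ is a linear basis of $\cO$.
\end{lemma}

This is the only property of Gr\"{o}bner-Shirshov bases that we need.

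\begin{definition}
A linear basis of $\cO$ is called local if it has the form $\Irr(\Omega)$ for some system of generators and some finite set $\Omega$.
\end{definition}

Thus an operad with a finite Gr\"{o}bner-Shirshov basis has a local basis. The same is true of an operad given by a finite convergent rewriting system.

\section{A growth alternative}

In this section $k$ is arbitrary. We fix $E$, a finite set $\Omega$, and an integer $d\geq1$ which bounds the degrees of the elements of $\Omega$. The elements of $\Irr(\Omega)$ are called \emph{normal}.

\subsection{Width of a monomial}

A \emph{window} of an $E$-tree is a non-empty connected set of at most $d$ internal vertices. A leaf is \emph{visible} from a window $W$ if it equals $m(u)$ for an input $u$ of $W$. These notions do not depend on the order of the leaves. Whether an order makes the tree a normal monomial depends only on how it orders the leaves visible from each window. In particular, condition (\ref{shuffle}) concerns the windows with one vertex.

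\begin{definition}
For leaves $x,x'$ of a monomial $T$, write $x\prec x'$ if there is a sequence of leaves $x=z_0<z_1<\dots<z_q=x'$, $q\geq1$, in which any two consecutive terms are visible from a common window. The width of $T$ is the largest size of an antichain of the partial order $\prec$.
\end{definition}

\begin{lemma}\label{relabel}
If $T$ is normal and its order is replaced by any linear extension of $\prec$, then the result is a normal monomial.
\end{lemma}
\begin{proof}
The leaves visible from one window form a chain for $\prec$, so their order does not change.
\end{proof}

\begin{lemma}\label{upper}
There is a constant $C_0$ such that, for all $K$ and $n$, at most $(C_0K)^n$ monomials of arity $n$ have width at most $K$.
\end{lemma}
\begin{proof}
An $E$-tree with $n$ leaves has fewer than $n$ internal vertices. It is determined by its prefix notation, so there are at most $(|E|+2)^{2n}$ such trees.

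Each window has a unique vertex nearest to the root. The number of windows with a given such vertex is at most a constant $h=h(r,d)$, and each window has at most $rd$ inputs. Hence, on a given tree, there are at most $((rd)!)^{hn}$ ways to order the visible leaves of all windows. These data determine $\prec$.

If $\prec$ has width at most $K$, then by Dilworth's theorem \cite{Di} the leaves can be partitioned into at most $K$ chains. A linear extension is determined by the chains to which its first, second, \dots, $n$th elements belong. So there are at most $K^n$ linear extensions.
\end{proof}

\subsection{Contraction of monomials}

A \emph{coloured monomial} is a monomial whose leaves have colours $0,1,2$, the colour being a non-decreasing function of the leaf.

Let $v$ be a vertex of a coloured monomial $T$. Delete from $T_v$ all vertices at distance greater than $d$ from $v$, and regard the vertices at distance $d$ as leaves. We get an $E$-tree $T_v^d$. The map $u\mapsto m(u)$, computed in $T$, is a bijection from the leaves of $T_v^d$ to a set $M_v$ of leaves of $T$. The \emph{type} of $v$ is the tree $T_v^d$ with its leaves ordered and coloured as in $M_v$. The number $\tau$ of possible types is finite and depends only on $E$ and $d$.

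\begin{lemma}\label{contract}
Let $T$ be a coloured monomial and let $v'$ be a proper descendant of $v$ of the same type as $v$. Let $T'$ be the $E$-tree obtained from $T$ by replacing $T_v$ with $T_{v'}$, all remaining leaves keeping their colours. Then the leaves of $T'$ can be ordered so that
\begin{enumerate}
\item[(i)] each window of $T'$, together with the order and the colours of its visible leaves, is isomorphic to a window of $T$;
\item[(ii)] $T'$ is a coloured monomial, and it is normal if $T$ is normal.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the set of leaves of $T$ outside $T_v$, and $Q$ the set of leaves of $T_{v'}$. The isomorphism $T_{v'}^d\cong T_v^d$ gives a bijection $M_{v'}\to M_v$ which preserves order and colours. Extend it by the identity to
$$
\varphi:P\cup M_{v'}\longrightarrow P\cup M_v.
$$
Order $P\cup M_{v'}$ by pulling back the order of $T$ along $\varphi$, and order $Q$ as in $T$. These two orders agree on the intersection $M_{v'}$, and the colour is non-decreasing in both.

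Two finite linear orders which agree on their intersection have a common linear extension: in each gap of the intersection, put the elements of the first set before those of the second. Apply this to each colour separately, and arrange the three colours in increasing order. We get a linear order on $P\cup Q$ which extends both orders and in which the colour is non-decreasing.

Let $W$ be a window of $T'$. If $W\subseteq T_{v'}$, then $W$ is a window of $T$ and its visible leaves lie in $Q$, so (i) holds for $W$.

Suppose $W\not\subseteq T_{v'}$. Since $W$ is connected and has at most $d$ vertices, those of its vertices and inputs which lie in $T_{v'}$ are at distance less than $d$ from $v'$. The isomorphism $T_{v'}^d\cong T_v^d$, extended by the identity outside, therefore carries $W$ to a window $\widetilde W$ of $T$, and inputs $u$ of $W$ to inputs $\tilde u$ of $\widetilde W$. Follow the leftmost path from $u$ in $T'$. Either it avoids $T_{v'}$ and ends in $P$, or it passes through a leaf of $T_{v'}^d$ and ends in $M_{v'}$. In both cases $\varphi$ sends its end to the leftmost leaf below $\tilde u$ in $T$. So $\varphi$ identifies the leaves visible from $W$ with those visible from $\widetilde W$, preserving order and colours. This proves (i), and (ii) follows from (i).
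\end{proof}

\begin{lemma}\label{lower}
Put $B=1+2\tau r^{\tau}$. If some normal monomial has width at least $c\geq1$, then $|\Irr_n(\Omega)|\geq c!$ for some $n$ with $c\leq n\leq Bc$.
\end{lemma}
\begin{proof}
Call a coloured normal monomial \emph{separated} if it has exactly $c$ leaves of colour $1$ and no two of them are visible from a common window.

We first show that separated monomials exist. Take a normal monomial with an antichain $X$ of size $c$. Let $X_0$ be the set of leaves $z$ such that $z\prec x$ for some $x\in X$. Then $X_0\cap X=\emptyset$, and both $X_0$ and $X_0\cup X$ are closed downwards under $\prec$. Hence $\prec$ has a linear extension which lists first $X_0$, then $X$, then the remaining leaves. Give these three sets the colours $0,1,2$. By Lemma \ref{relabel} the result is separated.

Now let $T$ be a separated monomial of least arity $n$. For a vertex $v$, let $X(v)$ be the set of leaves of colour $1$ in $T_v$. Suppose that $v'$ is a proper descendant of $v$ with the same type and with $X(v')=X(v)$. Then the monomial $T'$ of Lemma \ref{contract} still has $c$ leaves of colour $1$, and it is separated by (i). It has fewer leaves than $T$ because all arities are at least $2$. This contradicts the choice of $T$. Therefore a descending path on which $X(v)$ is constant has at most $\tau$ vertices.

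Any two of the non-empty sets $X(v)$ are nested or disjoint, so there are at most $2c-1$ of them. The vertices with a given non-empty $X(v)$ form a path. Hence at most $2c\tau$ vertices have $X(v)\neq\emptyset$. Each leaf of colour $0$ or $2$ lies in a subtree $T_u$ such that $X(u)=\emptyset$ and $u$ is a child of one of these vertices. Such a subtree has at most $r^{\tau-1}$ leaves. Thus
$$
c\leq n\leq c+2c\tau\cdot r\cdot r^{\tau-1}=Bc.
$$

The leaves of colour $1$ form an interval in the order of $T$, and at most one of them is visible from any window. Reordering them in any way does not change the order of the leaves visible from any window. This gives $c!$ different normal monomials of arity $n$.
\end{proof}

\subsection{The alternative}

We say that $\cO$ has \emph{slow growth} if, for every $\varepsilon>0$, we have $\dim\cO(n)\leq(n!)^{\varepsilon}$ for all sufficiently large $n$.

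\begin{theorem}\label{alternative}
Let $\Irr(\Omega)$ be a local basis of a shuffle or symmetric operad $\cO$. Then the following statements are equivalent.
\begin{enumerate}
\item[(i)] The widths of the normal monomials are bounded.
\item[(ii)] There is $C$ such that $\dim\cO(n)\leq C^n$ for all $n$.
\item[(iii)] $\cO$ has slow growth.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$ is Lemma \ref{upper}, and $(ii)\Rightarrow(iii)$ is clear.

$(iii)\Rightarrow(i)$. Suppose that the widths are unbounded. By Lemma \ref{lower}, $\dim\cO(n)\geq\lceil n/B\rceil!$ for infinitely many $n$. By Stirling's formula, $\lceil n/B\rceil!>(n!)^{1/(2B)}$ for large $n$. This contradicts (iii).
\end{proof}

\subsection{Long segments}

Let $T$ be a monomial. \emph{Mark} its $j$ largest leaves, $j\geq1$, and from now on let $X(v)$ be the set of marked leaves in $T_v$. Let $Z$ be a non-empty set of the form $X(v)$. The vertices $v$ with $X(v)=Z$ form a path $v_0,v_1,\dots,v_p$, where $v_{i+1}$ is the parent of $v_i$. We call it the \emph{segment} of $Z$, and $p$ its \emph{length}.

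The vertex $v_0$ is either a marked leaf or has at least two children with marked leaves below them. For $i\geq1$, every child $u\neq v_{i-1}$ of $v_i$ has $X(u)=\emptyset$. There are at most $2j-1$ segments, and the length of each is at most the number of unmarked leaves. A segment is called \emph{long} if $p\geq d$.

\begin{lemma}\label{segments}
A monomial of width at most $K$ has at most $2K-1$ long segments, whatever the value of $j$.
\end{lemma}
\begin{proof}
Let $v_0,\dots,v_p$ be a long segment with set $Z$. Let $x\in Z$ and let $x'$ be a marked leaf outside $Z$. We claim that $x$ and $x'$ are not visible from a common window.

Suppose that $x=m(u)$ and $x'=m(u')$ for inputs $u,u'$ of a window $W$. Since $x$ is the least leaf of $T_u$, all leaves of $T_u$ are marked. The subtree $T_{v_1}$ contains $x$ and an unmarked leaf, so $u$ lies in $T_{v_0}$. Hence the parent of $u$ lies in $T_{v_1}$. On the other hand, $x'\notin T_{v_p}$, so the parent of $u'$ lies outside $T_{v_p}$. The connected set $W$ contains both parents. It therefore contains $v_1,\dots,v_p$ and at least one more vertex, which contradicts $|W|\leq d$. The claim is proved.

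Let $\mathcal Z$ be the family of the sets whose segments are long. Call two marked leaves equivalent if they belong to the same members of $\mathcal Z$. An increasing sequence of leaves which starts at a marked leaf consists of marked leaves. So, by the claim, marked leaves which are comparable under $\prec$ are equivalent. Representatives of different classes thus form an antichain, and there are at most $K$ classes. The members of $\mathcal Z$ are distinct non-empty unions of classes, and any two of them are nested or disjoint. Hence $|\mathcal Z|\leq 2K-1$.
\end{proof}

\section{Applications}

\subsection{An example}

The first part of the following example shows that the rationality theorem of \cite{KP} does not extend to all finite Gr\"{o}bner-Shirshov bases. The second shows that the exponent $\varepsilon$ in the growth alternative cannot be chosen independently of the operad.

\begin{example}\label{examples}\rm
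Let $E$ consist of one symbol of arity $r\geq3$. In a left comb of degree $m$, number the internal vertices from the deepest one to the root. Let $a_{i,1}<\dots<a_{i,r-1}$ be the children of the $i$th vertex other than the leftmost one. The arity is $n=(r-1)m+1$. Each of the following sets is defined by forbidding divisors of degree $2$, so it is a basis of a shuffle operad with a finite monomial Gr\"{o}bner-Shirshov basis.

(i) Let $r=3$, and take the left combs with $a_{i,1}<a_{i+1,1}$ and $a_{i,2}<a_{i+1,2}$ for all $i$. They correspond to standard Young tableaux with $m$ rows and $2$ columns, so their number is the Catalan number $\frac{1}{m+1}\binom{2m}{m}$. The growth is exponential and the generating series is not rational.

(ii) Take the left combs with $a_{i,r-2}<a_{i+1,1}$ for all $i$. Such a comb is determined by the places of the $m$ leaves $a_{i,r-1}$ in the linear order. These leaves may occupy the last $m$ places in any way. Hence the number of combs lies between $m!$ and $n^m$, and equals $(n!)^{1/(r-1)+o(1)}$ for these $n$.
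\end{example}

\subsection{An obstruction to finite bases}

\begin{theorem}\label{obstruction}
Let $\cO$ be a symmetric operad of slow growth. Suppose that there are an $\cO$-algebra $A$, an element $y\in A$ and a linear operator $D$ on $A$ with the following properties.
\begin{enumerate}
\item[(a)] The space $ky$ is a subalgebra. For all $l$ and all $f\in\cO(l+1)$, the operator $a\mapsto f(y,\dots,y,a)$ is a polynomial in $D$, and $D$ itself is one of these operators.
\item[(b)] For every $j\geq2$ there is $f_j\in\cO(j)$ such that the maps
$$
(a_1,\dots,a_j)\mapsto f_j(D^{m_1}a_1,\dots,D^{m_j}a_j),\qquad m_1,\dots,m_j\geq0,
$$
are linearly independent.
\end{enumerate}
Then $\cO$ has no local basis. In particular, it has no finite Gr\"{o}bner-Shirshov basis for any system of generators and any monomial order.
\end{theorem}
\begin{proof}
Suppose that $\Irr(\Omega)$ is a local basis. By Theorem \ref{alternative}, all normal monomials have width at most some $K\geq1$. Put $j=2K$. Let $V_N$ be the span of the maps
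$$
A^j\to A,\qquad (a_1,\dots,a_j)\mapsto f(y,\dots,y,a_1,\dots,a_j),
$$
where $f\in\cO(l+j)$ and $0\leq l\leq N$. We estimate $\dim V_N$ in two ways.

By (a), $D$ is given by an element of $\cO(l_0+1)$ for some $l_0$. So the maps in (b) with all $m_i\leq M$ belong to $V_{l_0jM}$, and
\begin{equation}\label{below}
\dim V_{l_0jM}\geq (M+1)^{2K}.
\end{equation}

On the other hand, $V_N$ is spanned by the maps given by normal monomials $T$ of arity $l+j\leq N+j$. In such a map, $a_1,\dots,a_j$ are substituted for the $j$ largest leaves, which we mark, and $y$ is substituted for the other leaves. By (a), a subtree without marked leaves takes a value in $ky$. Since $\cO$ is symmetric, a generator with all arguments but one equal to $y$ acts as a polynomial in $D$, whichever argument is left free. Let $e$ bound the degrees of these finitely many polynomials. Then, along a segment $v_0,\dots,v_p$, the value of $T_{v_p}$ is obtained from the value of $T_{v_0}$ by applying a polynomial in $D$ of degree at most $ep$.

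Define the \emph{skeleton} of $T$ as follows. Delete all vertices $v$ with $X(v)=\emptyset$, and contract each segment to its vertex $v_0$. Record the order of the $j$ leaves and, for each remaining internal vertex, its symbol and the positions of its deleted children. Each internal vertex of a skeleton has at least two children, so there are only finitely many skeletons with $j$ leaves.

A skeleton, together with an exponent $e_v\geq0$ for each of its vertices $v$, defines a map $A^j\to A$: substitute $y$ in the deleted positions, and apply $D^{e_v}$ to the output of each vertex $v$. By the above, the map given by $T$ is a linear combination of such maps, with $e_v\leq ep$ when $v$ comes from a segment of length $p$. We always have $p\leq N$. By Lemma \ref{segments}, $p<d$ for all but at most $2K-1$ of the at most $2j-1$ segments. Counting the skeletons, the positions of the long segments and the exponents, we get
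\begin{equation}\label{above}
\dim V_N\leq C_1(eN+1)^{2K-1},
\end{equation}
where $C_1$ does not depend on $N$. For large $M$, the inequalities (\ref{below}) and (\ref{above}) contradict each other. The last assertion follows from Lemma \ref{cd}.
\end{proof}

\subsection{The Novikov operad}

From now on $k$ has characteristic $0$. The \emph{symbol} of a multilinear differential operator with constant coefficients
$$
(a_1,\dots,a_j)\mapsto\sum c_{m_1,\dots,m_j}\,a_1^{(m_1)}\cdots a_j^{(m_j)}
$$
on $k[t]$ is the polynomial $\sum c_{m_1,\dots,m_j}\xi_1^{m_1}\cdots\xi_j^{m_j}$. The operator determines its symbol: substitute $a_i=t^{m_i}/m_i!$ and set $t=0$. Replacing $a_i$ by $a_i'$ multiplies the symbol by $\xi_i$. Hence, for $A=k[t]$ and $D=d/dt$, condition (b) of Theorem \ref{obstruction} holds as soon as each $f_j$ acts as such an operator with non-zero symbol.

\begin{theorem}\label{novikov}
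The operad $\Nov$ has no local basis. In particular, it has no finite Gr\"{o}bner-Shirshov basis for any system of generators and any monomial order.
\end{theorem}
\begin{proof}
By (\ref{dim}), $\Nov$ has slow growth. Take $A=k[t]$ with $a\circ b=a'b$, and put $y=1$, $D=d/dt$. Every element of $\Nov$ acts as a differential operator with constant coefficients, and $a\circ1=Da$. So (a) holds. The polynomial
$$
f_j=x_1\circ(x_2\circ(\cdots\circ(x_{j-1}\circ x_j)\cdots))
$$
has symbol $\xi_1\cdots\xi_{j-1}\neq0$, so (b) holds. Now apply Theorem \ref{obstruction}.
\end{proof}

\begin{remark}\rm
If infinitely many divisors may be forbidden, then $\Nov$ has a simple basis. Put $L_iu=x_i\circ u$ and $R_iu=u\circ x_i$. Consider the left combs obtained from $x_1$ by applying operators $L_i$ and $R_i$, each index $2,\dots,n$ being used once, so that the indices of the $L$'s increase and the indices of the $R$'s increase. This set is closed under taking divisors, and it has $\sum_q\binom{n-1}{q}^2=\binom{2n-2}{n-1}$ elements of arity $n$.

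These combs are linearly independent. Indeed, in a non-trivial relation choose a set $S=\{s_1<\dots<s_q\}$ of $L$-indices which is minimal under inclusion among those occurring. Pass to symbols and put $\xi_i=0$ for $i\notin S\cup\{1\}$. Only the combs with this set $S$ survive. They become the linearly independent polynomials
$$
\xi_{s_1}\cdots\xi_{s_q}\prod_{i=0}^{q}(\xi_1+\xi_{s_1}+\dots+\xi_{s_i})^{m_i},
$$
where $m_0,\dots,m_q$ are the numbers of $R$'s applied before, between and after the $L$'s. So, by (\ref{dim}), the combs form a basis.
\end{remark}

\subsection{Vector fields and Poisson algebras}

Let $\mathcal L_n$ be the pre-Lie algebra $k[t_1,\dots,t_n]^n$ with the product
$$
(u\circ v)_i=\sum_{s=1}^n v_s\,\frac{\partial u_i}{\partial t_s}.
$$
Let $W_n$ be the Lie algebra of polynomial vector fields, that is, the same space with $[u,v]=v\circ u-u\circ v$. Let $P_n=k[p_1,q_1,\dots,p_n,q_n]$ be the symplectic Poisson algebra, regarded as an algebra with two binary operations.

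\begin{theorem}\label{fields}
The operads of the following varieties have no local basis, and hence no finite Gr\"{o}bner-Shirshov basis:
\begin{enumerate}
\item[(i)] any variety of slow growth which contains $\mathcal L_1$, $W_1$ or $P_1$;
\item[(ii)] the varieties generated by $\mathcal L_n$, by $W_n$ and by $P_n$, for every $n\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i). We check the conditions of Theorem \ref{obstruction}. For $\mathcal L_1$ this was done in the proof of Theorem \ref{novikov}. For $W_1=k[t]$ with $[a,b]=ab'-a'b$, take $y=1$, so that $[y,a]=Da$. The left-normed commutator of length $j$ has the non-zero symbol $\prod_{i=2}^j(\xi_i-\xi_1-\dots-\xi_{i-1})$. In $P_1$, the space $qk[p,q]$ is a subalgebra and $q^2k[p,q]$ is an ideal of it. The quotient is $W_1$ with zero commutative product, and the same argument applies to it.

(ii). These varieties contain $\mathcal L_1$, $W_1$ and $P_1$ respectively, so it remains to recall the known exponential bound (cf. \cite{Ra}). In each of the three algebras, an $m$-linear polynomial acts as a differential operator with constant coefficients of total order at most $2m$. Each argument has at most $n$ components and depends on at most $2n$ variables. Hence
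$$
\dim\cO(m)\leq n^{m+1}\binom{2nm+2m}{2m}\leq n^{m+1}4^{(n+1)m}.
$$
\end{proof}

\section{A variety of Lie algebras}

In this section commutators are left-normed, $[x,y,z]=[[x,y],z]$, and $L'$, $L''$ are the first two derived algebras of $L$. Put $w=[[w_1,w_2],[w_3,w_4]]$. Let $\mathfrak B$ be the variety of Lie algebras defined by the three identities
\begin{gather}
[w,[[x_1,x_2],[x_3,x_4]]]=0,\label{L1}\\
[w,[x_1,x_2,u],[x_3,x_4,v]]=[w,[x_1,x_2,v],[x_3,x_4,u]],\label{L2}\\
[w,[a,b],[c,e]]+[w,[b,c],[a,e]]+[w,[c,a],[b,e]]=0.\label{L3}
\end{gather}
Identity (\ref{L1}) says that the derived length is at most $3$.

\begin{lemma}\label{growthB}
The multilinear component of degree $n$ of the free algebra $L$ of $\mathfrak B$ has dimension at most $n^2+n^4\,96^n$.
\end{lemma}
\begin{proof}
Call a commutator $[a,b,z_1,\dots,z_p]$ of free generators a \emph{block} with \emph{head} $a,b$ and \emph{tail} $z_1,\dots,z_p$, where $p\geq0$. Modulo $L''$, a block is symmetric in its tail. So the blocks with non-decreasing tails span $L'$ modulo $L''$, and by induction on the degree they generate the Lie algebra $L'$. Hence the multilinear component of $L/L''$ has dimension at most $n^2$, and that of $L''$ is spanned by the commutators
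$$
[g_1,g_2,g_3,\dots,g_s],\qquad s\geq2,
$$
of such blocks. There are at most $n^43^n$ choices of the pair $g_1,g_2$.

By (\ref{L1}), the blocks $g_3,\dots,g_s$ act on $[g_1,g_2]\in L''$ by commuting operators which depend only on their classes modulo $L''$. By (\ref{L2}), the letters in the tails of $g_3,\dots,g_s$ may be permuted arbitrarily, also between different blocks.

We claim that the analogue of (\ref{L3}) holds for two of these blocks whose tails have the same length $p\geq1$. For $g\in L''$ and fixed letters $z_i,z_i'$, put
$$
\langle u;a,b;c,e\rangle=[g,[a,b,u,z_2,\dots,z_p],[c,e,z_1',\dots,z_p']].
$$
This expression is skew-symmetric in $a,b$ and in $c,e$. It does not change when the two pairs are interchanged, because the blocks commute and their tails may be exchanged. The Jacobi identity gives
\begin{equation}\label{jacobi}
\langle u;a,b;c,e\rangle+\langle a;b,u;c,e\rangle+\langle b;u,a;c,e\rangle=0,
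\end{equation}
and likewise the cyclic sum over the first argument and the second pair is zero. Alternate (\ref{jacobi}) over $a,b,c,e$. The second term contributes zero, since its cyclic sum over $a,c,e$ vanishes. So does the third, by the cyclic sum over $b,c,e$. What remains is
$$
8\big(\langle u;a,b;c,e\rangle+\langle u;b,c;a,e\rangle+\langle u;c,a;b,e\rangle\big)=0,
$$
which proves the claim.

Place the $n$ letters on a circle in their natural order, and draw the head of each of $g_3,\dots,g_s$ as a chord. By (\ref{L3}) and the claim, two crossing chords with the same tail length can be replaced by the two other pairings of their ends. In each of these the total length of the chords is smaller. So we may assume that, for each $p$, the chords with tail length $p$ do not cross. A non-crossing pairing of a given ordered set is determined by the set of the smaller ends of its pairs.

Thus, up to sign, the product of the operators of $g_3,\dots,g_s$ is determined by three data: the set of head letters, the set of smaller ends, and the tail length attached to each head letter. These tail lengths have sum at most $2n$, so there are at most $2^n\cdot2^n\cdot\binom{3n}{n}\leq32^n$ possibilities. The bound follows.
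\end{proof}

\begin{theorem}\label{lie}
The operad of the finitely based variety $\mathfrak B$ has no local basis, and hence no finite Gr\"{o}bner-Shirshov basis.
\end{theorem}
\begin{proof}
Let $A=ky\oplus k[t]H\oplus k[t]F$ be the Lie algebra in which the bracket on $k[t]H\oplus k[t]F$ is $k[t]$-bilinear with $[H,F]=F$, and
$$
[y,fH+gF]=f'H+g'F.
$$
Then $A'\subseteq k[t]H\oplus k[t]F$ and $A''\subseteq k[t]F$. The latter space is abelian, so (\ref{L1}) holds. Write $x=\lambda_xy+f_xH+g_xF$ for $x\in A$. Modulo $k[t]F$ we have
$$
[a,b]\equiv(\lambda_af_b'-\lambda_bf_a')H,\qquad [fH,u]\equiv-\lambda_uf'H,
$$
and $[gF,fH]=-fgF$. Hence both sides of (\ref{L2}) depend on $u,v$ only through the product $\lambda_u\lambda_v$, and they are equal. Identity (\ref{L3}) reduces to the Pl\"{u}cker relation for the minors $\lambda_af_b'-\lambda_bf_a'$. So $A\in\mathfrak B$.

Put $Da=[y,a]$. The space $ky$ is a subalgebra, and every multilinear Lie polynomial evaluated at $y,\dots,y,a$ is a scalar multiple of a power of $D$ applied to $a$. So condition (a) of Theorem \ref{obstruction} holds. Furthermore,
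$$
[D^{m_1}(g_1F),D^{m_2}(g_2H),\dots,D^{m_j}(g_jH)]=(-1)^{j-1}g_1^{(m_1)}\cdots g_j^{(m_j)}F
$$
for $g_1,\dots,g_j\in k[t]$, so condition (b) holds. By Lemma \ref{growthB} the operad of $\mathfrak B$ has slow growth, and Theorem \ref{obstruction} applies.
\end{proof}

\end{document}
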